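\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the Rigid theorem]{A short proof of the Rigid theorem for locally compact TSI Polish groups with open identity component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Polish group $G$ induces an equivalence relation $E(G)$ on $G^\omega$, whose classes are the right cosets of the group of convergent sequences.

Suppose that $G$ and $H$ are TSI, that $G$ is locally compact with open identity component $G_0$, and that $H$ is nontrivial and pro-Lie. Zheng's Rigid theorem says that $E(G)\leq_BE(H)$ exactly when some continuous homomorphism $\phi:G_0\to H_0$ has non-archimedean kernel and satisfies $\phi{\rm Inn}_G(G_0)\subseteq\overline{{\rm Inn}_H(H_0)\phi}$. We give a short self-contained proof, in which $\phi$ is read off from the cocycle of the reduction at one generic point. Neither additive reductions nor the Pre-rigid theorem are needed.
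\end{abstract}

\maketitle

\section{Introduction}

Classification problems can often be presented as equivalence relations on Polish spaces, and Borel reducibility is the usual way of comparing them. For equivalence relations $E$ on $X$ and $F$ on $Y$, one writes $E\leq_BF$ when some Borel map $\theta:X\to Y$, called a {\it reduction}, satisfies
$$xEy\iff\theta(x)F\theta(y)\qquad(x,y\in X).$$
Background can be found in~\cite{gaobook,kechris}.

Ding and Zheng~\cite{DZ} attached to each Polish group $G$ the relation $E(G)$ on $G^\omega$ given by
$$xE(G)y\iff xy^{-1}\in c(G),$$
where $c(G)$ is the group of convergent sequences in $G$. Their Rigid theorems~\cite{DZlco,DZtsi} characterize $E(G)\leq_BE(H)$, for various connected groups $G$, by the existence of a suitable homomorphism from $G$ to $H$. Zheng~\cite{Z} extended this to a class of disconnected groups. The purpose of this article is to give a simpler proof of that extension.

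A Polish group is {\it TSI} if it has a compatible two-sided invariant metric. It is {\it non-archimedean} if every identity neighborhood contains an open subgroup, and {\it pro-Lie} if every identity neighborhood contains a closed normal subgroup whose quotient is a Lie group. We write $G_0$ for the identity component of $G$ and $\iota_u$ for the conjugation $g\mapsto ugu^{-1}$. The restrictions to $G_0$ of the maps $\iota_u$, $u\in G$, form the group ${\rm Inn}_G(G_0)$.

\begin{theorem}[Rigid theorem, {\cite[Theorem 1.1]{Z}}]\label{main}
Suppose that $G$ and $H$ are TSI Polish groups, $G$ is locally compact, $G_0$ is open, and $H$ is nontrivial and pro-Lie. Then $E(G)\leq_BE(H)$ if and only if there is a continuous homomorphism $\phi:G_0\to H_0$ such that
\begin{enumerate}
\item[(i)] $\ker(\phi)$ is non-archimedean;
\item[(ii)] $\phi{\rm Inn}_G(G_0)\subseteq\overline{{\rm Inn}_H(H_0)\phi}$ in the topology of pointwise convergence; that is, each $u\in G$ admits a sequence $(h_n)$ in $H$ with $\phi(ugu^{-1})=\lim_nh_n\phi(g)h_n^{-1}$ for every $g\in G_0$.
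\end{enumerate}
\end{theorem}

Our argument for the forward implication needs less about $G$. It gives the following statement, which appears in~\cite[Theorem 3.8]{Z} for open $G_0$.

\begin{theorem}\label{necessity}
Suppose that $G$ and $H$ are TSI Polish groups, $H$ is pro-Lie, and $E(G)\leq_BE(H)$. Then some continuous homomorphism $\phi:G_0\to H_0$ satisfies {\rm(i)} and {\rm(ii)}.
\end{theorem}

The only earlier proof of Theorem~\ref{main} that we know is the one in~\cite{Z}. It first turns the given reduction into an additive reduction on a product of finite sets. It then takes $\phi$ and (i) from~\cite[Theorem 6.4]{DZtsi}, which rests on the Pre-rigid theorem of that paper. Finally it derives (ii) from a recurrence lemma for isometries and two nested block constructions~\cite[Lemmas 3.3--3.5]{Z}.

We use none of these steps and work with the given reduction $\theta$ itself. Fix a generic $x\in G^\omega$, and let $g^{[k]}x$ be obtained from $x$ by multiplying all coordinates from the $k$-th on by $g$. For $g$ in a countable dense subgroup of $G_0$ we show that
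$$\phi(g)=\lim_k\lim_n\ \theta(g^{[k]}x)(n)\,\theta(x)(n)^{-1}$$
exists. Both the homomorphism property and (ii) are then instances of the cocycle identity, while continuity and (i) come from the two directions of one Baire category lemma. For the converse we keep Zheng's idea of approximating conjugations with summable errors. However, we pass to the limit before defining the reduction, so that the exact identity~\eqref{exact} replaces the error estimates of~\cite[Lemma 2.3]{Z}.

No result on the relations $E(G)$ is assumed. Apart from elementary topology and Lie theory, we use two textbook facts. A compatible two-sided invariant metric on a Polish group is complete~\cite[Corollary 2.2.2]{gaobook}, and a Borel map between Polish spaces has a continuous restriction to some dense $G_\delta$ set~\cite[Theorem 8.38]{kechris}.

Section 2 constructs a reduction from a homomorphism. Section 3 constructs a homomorphism from a reduction and proves Theorems~\ref{main} and~\ref{necessity}.

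\section{Preliminaries}

Throughout, $G$ and $H$ are TSI Polish groups. Each carries a compatible two-sided invariant metric $d\leq1$, and we put $|g|=d(g,1)$. For sequences we write
$$d(a,b)=\sup_nd(a(n),b(n)),\qquad\|a\|=\sup_n|a(n)|.$$
This metric is two-sided invariant, and it makes $c(G)$ and $c(H)$ complete and separable. The spaces $G^\omega$ and $H^\omega$ keep their product topologies.

For a continuous homomorphism $\phi:G_0\to H$, the maps $\iota_h\phi$ ($h\in H$) are equicontinuous, since each $\iota_h$ is an isometry. Hence:
\begin{itemize}
\item[$(*)$] if $\iota_{h_n}\phi\to\phi\iota_u$ pointwise on a dense subset of $G_0$, then the convergence holds on all of $G_0$, uniformly on compact sets.
\end{itemize}
As $G_0$ is separable, this also shows that the two formulations of (ii) agree.

Our first lemma is a direct form of the first-exit argument in~\cite[Lemma 2.3]{Z}.

\begin{lemma}\label{cauchy}
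Let $G_0$ be locally compact, and let $\phi:G_0\to H$ be a continuous homomorphism with non-archimedean kernel $K$. If $z_n\in G_0$, $d(z_n,z_{n+1})\to0$ and $(\phi(z_n))$ is Cauchy, then $(z_n)$ is Cauchy.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ be so small that $\{g\in G_0:|g|\leq3\varepsilon\}$ is compact. Choose an open subgroup $M$ of $K$ and $0<\delta<\varepsilon$ with
$$\{g\in K:|g|<3\delta\}\subseteq M\subseteq\{g:|g|<\varepsilon\}.$$
The set $S=\{g\in G_0:\delta\leq d(g,M)\leq2\delta\}$ is compact and misses $K$, so $\phi(S)$ is bounded away from $1$. Thus, if $m$ is large, $z_m^{-1}z_n\notin S$ and $d(z_n,z_{n+1})<\delta$ for all $n\geq m$. The numbers $d(z_m^{-1}z_n,M)$, $n\geq m$, then start at $0$, move in steps smaller than $\delta$, and avoid $[\delta,2\delta]$. So they stay below $\delta$, and $d(z_m,z_n)<2\varepsilon$ for all $n\geq m$.
\end{proof}

For $x\in G^\omega$ put $\Delta x(0)=x(0)$ and $\Delta x(n)=x(n-1)^{-1}x(n)$ for $n>0$. By invariance,
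\begin{equation}\label{increment}
d(\Delta x(n),\Delta y(n))=d\big(y(n-1)x(n-1)^{-1},\,y(n)x(n)^{-1}\big)\qquad(n>0).
\end{equation}

\begin{proposition}\label{hat}
Let $G$ be locally compact with $G_0$ open, and let $\phi:G_0\to H_0$ be a continuous homomorphism satisfying {\rm(i)} and {\rm(ii)}. There is a Borel map $x\mapsto\hat x$ from $G^\omega$ to $H^\omega$ such that
$$xE(G)y\iff \hat xE(H)\hat y\ \text{ and }\ d(\Delta x(n),\Delta y(n))\to0.$$
\end{proposition}

\begin{proof}
Let $U\subseteq G_0$ be a compact ball of $G$ about $1$, of positive radius. It is invariant under conjugation by $G$, and it generates the connected group $G_0$. Let $T$ be a set of coset representatives for $G/G_0$. By (ii) and $(*)$, for $t\in T$ and $n\in\omega$ there is $h_{t,n}\in H$ with
$$d(\iota_{h_{t,n}}\phi(g),\phi\iota_t(g))\leq2^{-n}\qquad(g\in U).$$
Given $x\in G^\omega$, let $t_n\in T$ represent the coset of $\Delta x(n)$, and put
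$$w_n=t_0\cdots t_n,\qquad v_n=h_{t_0,0}\cdots h_{t_n,n},\qquad\phi_{x,n}=\iota_{v_n}\phi\,\iota_{w_n}^{-1}.$$
For $n>0$, $g\in U$ and $g'=w_n^{-1}gw_n\in U$ we have
$$d(\phi_{x,n}(g),\phi_{x,n-1}(g))=d(\iota_{h_{t_n,n}}\phi(g'),\phi\iota_{t_n}(g'))\leq2^{-n}.$$
So the homomorphisms $\phi_{x,n}$ converge pointwise on $U$, hence on $G_0$, to a homomorphism $\phi_x:G_0\to H$. Condition (ii) gives $|\phi\iota_u(g)|=|\phi(g)|$ for all $u\in G$, and therefore
\begin{equation}\label{norm}
|\phi_x(g)|=|\phi(g)|\qquad(g\in G_0).
\end{equation}
Since $x(n)w_n^{-1}\in G_0$, we may define
$$\hat x(n)=\phi_x\big(x(n)w_n^{-1}\big)\,v_n.$$
Each $t_n$ is a locally constant function of $x$. So $x\mapsto\hat x(n)$ is a pointwise limit of continuous maps, and it is Borel.

By~\eqref{increment}, $xE(G)y$ implies $d(\Delta x(n),\Delta y(n))\to0$. It remains to assume the latter and to show that $xE(G)y\iff\hat xE(H)\hat y$. Mark the objects attached to $y$ with primes. As $G_0$ is open, $t_n'=t_n$ for large $n$. Hence there are $u\in G$ and $h\in H$ with $w_n'=uw_n$ and $v_n'=hv_n$ for large $n$, and so $\phi_y=\iota_h\phi_x\iota_u^{-1}$. For large $n$ this gives $\hat y(n)=h\,\phi_x(u^{-1}y(n)w_n^{-1})\,v_n$, that is,
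\begin{equation}\label{exact}
\hat y(n)\hat x(n)^{-1}=h\,\phi_x(z_n),\quad\text{where } z_n=u^{-1}y(n)x(n)^{-1}\in G_0.
\end{equation}
By~\eqref{exact} and~\eqref{norm}, $\hat xE(H)\hat y$ holds iff $(\phi(z_n))$ is Cauchy. We have $d(z_n,z_{n+1})\to0$ by~\eqref{increment}. So, by Lemma~\ref{cauchy} and the continuity of $\phi$, $(\phi(z_n))$ is Cauchy iff $(z_n)$ converges, that is, iff $xE(G)y$.
\end{proof}

The condition on increments can be absorbed into $E(H)$. This step is known (see~\cite[Lemma 2.9]{DZtsi} and~\cite[Theorem 3.5, Lemma 6.3]{DZ}), and we include a proof. The functions $F_i$ below give a version of Aharoni's embedding of a separable metric space into $c_0$~\cite{aharoni}.

\begin{lemma}\label{code}
Suppose that $[0,1]$ embeds into $H$, or that $G$ is discrete and $H$ is nontrivial. There is a continuous map $\sigma:G^\omega\to H^\omega$ such that
$$d(a(n),b(n))\to0\iff d(\sigma(a)(n),\sigma(b)(n))\to0.$$
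\end{lemma}

\begin{proof}
The right-hand condition does not depend on the order of the coordinates, so we may index $\sigma(a)$ by any countably infinite set. If $G$ is discrete, fix $h\neq1$ in $H$. For $(n,g)\in\omega\times G$, let $\sigma(a)(n,g)$ be $h$ if $a(n)=g$, and $1$ otherwise. Both conditions then say that $a(n)=b(n)$ for large $n$.

Now let $\gamma:[0,1]\to H$ be an embedding. Take a dense sequence $(q_i)$ in $G$ and put
$$F_i(g)=\min\{d(g,q_0),\dots,d(g,q_{i-1}),\tfrac12d(g,q_i)\}\in[0,1].$$
Each $F_i$ is $1$-Lipschitz, and $\lim_iF_i(g)=0$ for every $g$. Given $r=d(g,g')>0$, let $i$ be least such that $q_i$ is at distance less than $r/3$ from one of $g,g'$, say from $g$. Then $F_i(g)<r/6$ and $F_i(g')\geq r/3$. Thus
$$\tfrac16d(g,g')\leq\sup_i|F_i(g)-F_i(g')|\leq d(g,g').$$
It follows that $d(a(n),b(n))\to0$ iff, for each $\varepsilon>0$, only finitely many pairs $(n,i)$ satisfy $|F_i(a(n))-F_i(b(n))|>\varepsilon$. As $\gamma$ and $\gamma^{-1}$ are uniformly continuous, we can take $\sigma(a)(n,i)=\gamma(F_i(a(n)))$.
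\end{proof}

\begin{theorem}\label{sufficiency}
Under the hypotheses of Proposition~\ref{hat} and Lemma~\ref{code}, we have $E(G)\leq_BE(H)$.
\end{theorem}

\begin{proof}
Define a Borel map $\theta:G^\omega\to H^\omega$ by
$$\theta(x)(2n)=\hat x(n),\qquad\theta(x)(2n+1)=\hat x(n)\,\sigma(\Delta x)(n).$$
The even terms of $\theta(y)\theta(x)^{-1}$ form the sequence $\hat y\hat x^{-1}$. The distance between its terms $2n$ and $2n+1$ is $d(\sigma(\Delta x)(n),\sigma(\Delta y)(n))$. So $\theta(y)\theta(x)^{-1}$ converges iff $\hat xE(H)\hat y$ and $d(\Delta x(n),\Delta y(n))\to0$, that is, iff $xE(G)y$.
\end{proof}

\section{Rigid theorem}

In this section $H$ is pro-Lie. Choose closed normal subgroups $N_m\subseteq\{h:|h|<2^{-m}\}$ such that $L_m=H/N_m$ is a Lie group. Let $\pi_m:H\to L_m$ be the projection. The quotient metric $d(\pi_mh,\pi_mh')=d(h,h'N_m)$ on $L_m$ satisfies
\begin{equation}\label{quotient}
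d(\pi_mh,\pi_mh')\leq d(h,h')\leq d(\pi_mh,\pi_mh')+2^{-m}.
\end{equation}
Being a Lie group, $L_m$ has a compact symmetric identity neighborhood $V_m$ that contains no nontrivial subgroup. By choosing $N_{m+1}$ inside $\pi_m^{-1}(V_m)$ we also arrange that $N_{m+1}\subseteq N_m$.

Until Theorem~\ref{necessity} is proved, $G$ is any TSI Polish group and $\theta$ is a Borel reduction of $E(G)$ to $E(H)$. Fix a countable dense subgroup $\Gamma$ of $G$ such that $\Gamma_0=\Gamma\cap G_0$ is dense in $G_0$. Let $D$ be the countable group of eventually constant sequences in $\Gamma$. For $g\in\Gamma$, it contains
$$g^{[k]}=(\underbrace{1,\dots,1}_{k},g,g,\dots),$$
and $g^{[k]}\to1$ pointwise as $k\to\infty$. For $c\in D$ and $y\in G^\omega$ put
$$\alpha(c,y)=\theta(cy)\theta(y)^{-1}\in c(H),\qquad\lambda(c,y)=\lim_n\alpha(c,y)(n)\in H.$$
Both maps satisfy the cocycle identity:
\begin{equation}\label{cocycle}
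\alpha(cc',y)=\alpha(c,c'y)\,\alpha(c',y),\qquad\lambda(cc',y)=\lambda(c,c'y)\,\lambda(c',y).
\end{equation}

Each map $\alpha(c,\cdot)$ into the separable metric space $c(H)$ is Borel, because its distance from any fixed point is a supremum of countably many Borel functions. The functions
$$r_{g,m,N}(y)=\sup_{k\geq N}d\big(\pi_m\lambda(g^{[k]},y),\pi_m\lambda(g^{[N]},y)\big)\qquad(g\in\Gamma,\ m,N\in\omega)$$
are Borel too. Choose a dense $G_\delta$ set $C\subseteq G^\omega$ such that $\theta$, all $\alpha(c,\cdot)$ and all $r_{g,m,N}$ have continuous restrictions to $C$. Then so do all $\lambda(c,\cdot)$. Replacing $C$ by $\bigcap_{c\in D}cC$, we may assume that $C$ is $D$-invariant.

Fix $x\in C$, and abbreviate $\alpha(c)=\alpha(c,x)$ and $\lambda(c)=\lambda(c,x)$. For $g\in\Gamma$ we have $g^{[k]}x\to x$ in $C$. So continuity and~\eqref{cocycle} give, for $c\in D$ and $k\to\infty$,
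\begin{equation}\label{product}
\alpha(g^{[k]})\to1\text{ pointwise},\qquad d\big(\alpha(cg^{[k]}),\,\alpha(c)\alpha(g^{[k]})\big)\to0.
\end{equation}
The second statement implies the same one for $\lambda$.

The next lemma is a two-sided relative of the orbit continuity lemma of Hjorth and Lupini--Panagiotopoulos (see~\cite[Lemma 2.5]{LP}).

\begin{lemma}\label{baire}
If $c_n\in D$ and $c_n\to1$ pointwise, then
$$\|c_n\|\to0\iff\|\alpha(c_n)\|\to0.$$
\end{lemma}

\begin{proof}
Let $\rho$ be a complete compatible metric on $C$. Put $\theta_1={\rm id}$, $\theta_2=\theta$ and $\rho_i(y,z)=d(\theta_i(y),\theta_i(z))$. Since $\theta$ is a reduction, the set
$$Y=\{y\in C:\theta_i(y)\theta_i(x)^{-1}\text{ converges}\}\supseteq Dx$$
is the same for $i=1$ and $i=2$. For both values of $i$ we have the following.
\begin{enumerate}
\item[(a)] {\it $Y$ is $\rho_i$-separable, and closed $\rho_i$-balls are $\rho$-closed.} Indeed, $c(G)$ and $c(H)$ are separable, and $\rho_i$ is a supremum of $\rho$-continuous functions.
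\item[(b)] {\it $(Y,\rho+\rho_i)$ is complete.} A Cauchy sequence $(y_n)$ has a $\rho$-limit $y\in C$. Then $\theta_i(y_n)\to\theta_i(y)$ pointwise, and hence uniformly, as this sequence is uniformly Cauchy. A uniform limit of convergent sequences converges, so $y\in Y$.
\item[(c)] {\it If $y_n\to x$ in $C$ and $c\in D$, then $\rho_i(cy_n,cx)-\rho_i(y_n,x)\to0$.} For $i=1$ the difference is zero. For $i=2$ its absolute value is at most $d(\alpha(c,y_n),\alpha(c,x))$, because $\theta(cy)=\alpha(c,y)\theta(y)$.
\end{enumerate}

Put $y_n=c_nx$, so that $y_n\to x$ in $C$, $\rho_1(y_n,x)=\|c_n\|$ and $\rho_2(y_n,x)=\|\alpha(c_n)\|$. Let $\{i,j\}=\{1,2\}$, suppose that $\rho_i(y_n,x)\to0$, and let $\varepsilon>0$. Let $Z$ be the closure of $Dx$ in $(Y,\rho+\rho_i)$. By (a), (b) and the Baire category theorem, some closed $\rho_j$-ball of radius $\varepsilon$ contains a nonempty open subset of $Z$. This open set contains a point $cx$ with $c\in D$. By (c), $cy_n\to cx$ in $Z$, so $\rho_j(cy_n,cx)\leq2\varepsilon$ for large $n$. By (c) again, $\limsup_n\rho_j(y_n,x)\leq2\varepsilon$.
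\end{proof}

In particular,
\begin{equation}\label{continuous}
\forall\varepsilon>0\ \exists\delta>0\ \forall c\in D\ \big(\|c\|<\delta\Rightarrow|\lambda(c)|\leq\|\alpha(c)\|<\varepsilon\big).
\end{equation}

We now construct $\phi$. Step 1 below repeats a small error until it becomes visible. This device is familiar from the theory of convergence-preserving maps begun by Rado~\cite{rado}, and it also underlies the use of strongly NSS groups in~\cite{DZtsi}. Step 2 is a form of Osgood's theorem on points of uniform convergence.

\begin{lemma}\label{limit}
There is a continuous homomorphism $\phi:G_0\to H_0$ such that, for every $g\in\Gamma_0$,
\begin{equation}\label{joint}
\lambda(g^{[k]},y)\to\phi(g)\quad\text{as }(k,y)\to(\infty,x),\ y\in C.
\end{equation}
\end{lemma}

\begin{proof}
Fix $m$, and write $f(c,y)=\pi_m\lambda(c,y)$ and $f(c)=f(c,x)$. Call $g\in\Gamma$ {\it good} if $\lim_kf(g^{[k]})$ exists. By~\eqref{continuous}, there is $\delta>0$ such that $f(c)\in V_m$ whenever $\|c\|<\delta$.

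{\it Step 1: every $g\in\Gamma$ with $|g|<\delta$ is good.} The sequences $f(g^{[k]})$ and $f((g^{-1})^{[k]})$ lie in the compact set $V_m$. Let $a$ be any cluster point of the first and $b$ any cluster point of the second. Put
$$B=\{c\in D:\|c\|<\delta\text{ and }c(n)=1\text{ for large }n\},\qquad P=\overline{f(B)}.$$
Then $1\in P\subseteq V_m$. If $c\in B$, then $cg^{[k]}(g^{-1})^{[l]}\in B$ for all large $k$ and all $l>k$. Letting $l\to\infty$ along a subsequence, we get $f(cg^{[k]})b\in P$ from~\eqref{product}. Letting $k\to\infty$ along a subsequence, we then get $f(c)ab\in P$. Thus $Pab\subseteq P$, so the symmetric set $V_m$ contains the group generated by $ab$. Hence $ab=1$. So $b^{-1}$ is the only cluster point of $f(g^{[k]})$, and this sequence converges.

{\it Step 2: if $f(g^{[k]})\to a$, then $f(g^{[k]},y)\to a$ as $(k,y)\to(\infty,x)$, $y\in C$.} For $k\geq N$ we have
$$d(f(g^{[k]},y),a)\leq r_{g,m,N}(y)+d(f(g^{[N]},y),a).$$
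Given $\varepsilon>0$, choose $N$ such that the right side is less than $\varepsilon$ at $y=x$. By continuity it is less than $\varepsilon$ on a neighborhood of $x$ in $C$.

{\it Step 3: every $g\in\Gamma_0$ is good.} If $g$ and $h$ are good, then by~\eqref{cocycle} and Step~2,
\begin{equation}\label{hom}
f((gh)^{[k]})=f(g^{[k]},h^{[k]}x)\,f(h^{[k]})\longrightarrow\lim_kf(g^{[k]})\cdot\lim_kf(h^{[k]}).
\end{equation}
So $gh$ is good. As $G_0$ is connected, each $g\in\Gamma_0$ is joined to $1$ by a finite chain with steps smaller than $\delta$, and by density the chain can be taken in $\Gamma$. Hence $g$ is a product of elements covered by Step 1.

Since $m$ was arbitrary, \eqref{quotient} shows that $(\lambda(g^{[k]}))_k$ is Cauchy for $g\in\Gamma_0$. Let $\phi(g)$ be its limit. Together with~\eqref{quotient}, Step 2 gives~\eqref{joint}, and~\eqref{hom} shows that $\phi:\Gamma_0\to H$ is a homomorphism. By~\eqref{continuous}, $\phi$ is continuous at $1$, hence uniformly continuous. So it extends to a continuous homomorphism on $G_0$, whose image is connected and thus lies in $H_0$.
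\end{proof}

\begin{lemma}\label{kernel}
The kernel of $\phi$ is non-archimedean.
\end{lemma}

\begin{proof}
Let $\eta>0$. By Lemma~\ref{baire}, there are $N\in\omega$ and $\varepsilon>0$ such that $\|c\|<\eta$ for every $c$ in
$$A=\{c\in D:c(n)=1\text{ for }n<N,\text{ and }\|\alpha(c)\|<2\varepsilon\}.$$
Take $\delta$ for this $\varepsilon$ from~\eqref{continuous}. Let $Q\subseteq G\times H$ be the closure of $\{(\lim c,\lambda(c)):c\in A\}$. We claim that
\begin{equation}\label{step}
(p,h)\in Q,\ |h|<\varepsilon,\ g\in G_0,\ |g|<\delta\ \Longrightarrow\ (pg,h\phi(g))\in Q.
\end{equation}
The inequalities are strict and $Q$ is closed, so we may assume that $g\in\Gamma_0$ and $(p,h)=(\lim c,\lambda(c))$ with $c\in A$. Choose $M$ with $s=\sup_{n\geq M}|\alpha(c)(n)|<\varepsilon$. The sequence $\alpha(g^{[k]})$ tends to $1$ on the coordinates $n<M$, and $\|\alpha(g^{[k]})\|<\varepsilon$. So~\eqref{product} gives
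$$\limsup_k\|\alpha(cg^{[k]})\|\leq\max\{\|\alpha(c)\|,\,s+\varepsilon\}<2\varepsilon.$$
Thus $cg^{[k]}\in A$ for large $k$. Each sequence $cg^{[k]}$ is eventually equal to $pg$, and $\lambda(cg^{[k]})\to h\phi(g)$ by~\eqref{product}. This proves~\eqref{step}.

Let $K$ be the open subgroup of $\ker(\phi)$ generated by $\{g\in\ker(\phi):|g|<\delta\}$. Starting from $(1,1)\in Q$ and applying~\eqref{step} repeatedly, we get $K\times\{1\}\subseteq Q$. Hence $|p|\leq\eta$ for all $p\in K$.
\end{proof}

\begin{lemma}\label{conjugation}
The homomorphism $\phi$ satisfies {\rm(ii)}.
\end{lemma}

\begin{proof}
First let $u\in\Gamma$, and put $h_j=\lambda(u^{[j]})$. For $g\in\Gamma_0$ and $j\leq k$ we have $(ugu^{-1})^{[k]}u^{[j]}=u^{[j]}g^{[k]}$. So, by~\eqref{cocycle},
$$\lambda\big((ugu^{-1})^{[k]},u^{[j]}x\big)=\lambda(u^{[j]}g^{[k]})\,h_j^{-1}.$$
By~\eqref{joint}, the left side tends to $\phi(ugu^{-1})$ as $j,k\to\infty$. By~\eqref{product}, for fixed $j$ the right side tends to $h_j\phi(g)h_j^{-1}$ as $k\to\infty$. Therefore
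$$\phi(ugu^{-1})=\lim_jh_j\phi(g)h_j^{-1}\qquad(g\in\Gamma_0).$$

Thus, in the metrizable space $H^{\Gamma_0}$, the closure of $\{\iota_h\phi|_{\Gamma_0}:h\in H\}$ contains $\phi\iota_u|_{\Gamma_0}$ for every $u\in\Gamma$. By continuity in $u$, the same holds for every $u\in G$. Now (ii) follows from $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessity}]
Combine Lemmas~\ref{limit}, \ref{kernel} and~\ref{conjugation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The forward implication is a case of Theorem~\ref{necessity}. Conversely, let $\phi$ satisfy (i) and (ii). If $G_0=\{1\}$, then $G$ is discrete and Theorem~\ref{sufficiency} applies. So assume that $G_0\neq\{1\}$. By the same theorem, it suffices to embed $[0,1]$ into $H$.

A nontrivial connected group is not non-archimedean, so $\ker(\phi)\neq G_0$ and $H_0\neq\{1\}$. Hence some $L_m$ has positive dimension, and it has a one-parameter subgroup $\gamma_m$ that is injective on $[0,1]$. The quotient maps $L_{k+1}\to L_k$ are surjective on Lie algebras, so $\gamma_m$ lifts successively to one-parameter subgroups $\gamma_k$ of $L_k$ for all $k>m$. For each $t$, the cosets $\gamma_k(t)\subseteq H$ form a decreasing sequence of closed sets whose diameters tend to $0$. Let $\gamma(t)$ be their common point. Then $\gamma$ is continuous by~\eqref{quotient} and injective on $[0,1]$, as required.
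\end{proof}

\end{document}
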